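# A short proof of Webster's canonical basis theorem, valid in every symmetric type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webster proved that, in characteristic zero, indecomposable objects in higher representation theory give two canonical bases: that of the modified quantum group in type ADE, and that of a tensor product of highest weight modules in symmetric type. We deduce both statements by short algebraic arguments from the Varagnolo–Vasserot–Rouquier theorem for a graph with extra vertices. Our proof of the first statement does not use finite type. It therefore also gives the extension to all symmetric Kac–Moody types that Webster left open.

## 1. Introduction

Fix a symmetric generalized Cartan matrix, viewed as a graph on a finite set $I$ with $m_{ij}$ edges between $i\ne j$. Let $\Bbbk$ be a field of characteristic zero. We use Khovanov–Lauda–Rouquier (KLR) parameters of the form
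$$Q_{ij}(u,v)=Q_{ji}(v,u)=\kappa_{ij}(c_iu-c_jv)^{m_{ij}},\qquad \kappa_{ij},c_i\in\Bbbk^\times. \tag{1}$$
This includes Webster's choice $\pm(u-v)^{m_{ij}}$. In type ADE it includes every choice: on an edge $Q_{ij}=t_{ij}u+t_{ji}v$, and on a forest one can solve $c_j/c_i=-t_{ji}/t_{ij}$. So our hypotheses cover those of [W1, §8]. Some restrictions on $\Bbbk$ and $Q$ are necessary [W1, §7].

Let $\dot{\mathcal U}$ be the idempotent-complete 2-category that categorifies the modified quantum group $\dot U$. For dominant weights $\underline\lambda=(\lambda_1,\dots,\lambda_\ell)$, let $\mathcal X^{\underline\lambda}$ be Webster's categorification of $V_{\underline\lambda}=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_\ell}$. Both have a duality $D$, given by reflecting diagrams.

**Theorem.** *For every symmetric Cartan matrix:*

*(a) The classes of the self-dual indecomposable 1-morphisms of $\dot{\mathcal U}$ are the canonical basis of $\dot U$.*

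*(b) The classes of the self-dual indecomposable objects of $\mathcal X^{\underline\lambda}$ are the canonical basis of $V_{\underline\lambda}$.*

*In both cases every indecomposable is a shift of a self-dual one.*

"Canonical basis" may be read in the sense of Lusztig and Bao–Wang [L, BW], or in Webster's axiomatic sense [W1, §1]. We verify both readings.

### Previous results

Varagnolo–Vasserot [VV] and Rouquier [R2] proved the corresponding theorem for half of the quantum group. Lauda [La] proved (a) for $\mathfrak{sl}_2$. Building on [VV], Webster proved (b), and (a) in type ADE [W1, Theorem A]. He expected (a) in all symmetric types, but his argument identifies lowest weight modules with highest weight modules. I know of no other proof of his theorem.

Zheng [Z] and Li [Li] realized canonical bases of tensor products by perverse sheaves. Fang and He [FH1, FH2] recently proved Lusztig's positivity conjecture for $\dot U$ in all symmetric types. Lee [Le] identified the crystal formed by the indecomposables of $\dot{\mathcal U}$ over any field. These results do not identify the classes of those indecomposables.

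### What is new

**A simpler proof.** Besides the inputs (A)–(C) below, Webster's proof uses:

- a geometric realization of weighted KLR algebras [W4];
- a 2-category with red, blue and black strands, and its basis theorem;
- categorifications of products of lowest and highest weight modules, with their Euler forms;
- a classification of the indecomposable objects;
- Rouquier's structure theorem for 2-representations, and a diagrammatic equivalence $\mathcal X^{(\lambda,\mu)}\simeq\mathcal X^{(w_0\lambda,\mu)}$.

We use none of these, and no result of [W1]. Part (b) comes from one surjection of algebras. Part (a) comes from a degree estimate and a formal lemma on adjunctions.

**A stronger theorem.** To my knowledge, (a) is new for general symmetric Cartan matrices.

### Borrowed ideas

Encoding highest weights by extra vertices goes back to Nakajima and Crawley-Boevey, and is used for tensor products in [Li, W4]. Combining an enlarged graph with Demazure modules is the thickening method of Fang and He [FH1], of which §5 is a categorical counterpart. The quotient category in §5 is a parabolic version of Rouquier's lowest weight 2-representations [R1]. Lemma 1 adapts an observation in [W1, §1], and Lemma 2 adapts Lusztig's norm argument [L, §14.2].

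## 2. Notation and inputs

Put $\mathbb A=\mathbb Z[q,q^{-1}]$, where $q$ is Lusztig's $v$, and write $\lambda^i=\alpha_i^\vee(\lambda)$. The symbols $\dot U$ and $V_{\underline\lambda}$ denote the $\mathbb A$-forms.

A *graded category* is a $\Bbbk$-linear Krull–Schmidt category with a shift $q$, such that
$$\operatorname{HOM}(M,M')=\bigoplus_d\operatorname{Hom}(M,q^dM')$$
is finite-dimensional in each degree $d$ and vanishes for $d\ll0$. Thus Hom and End denote degree zero morphisms. The indecomposables, taken up to shift, form an $\mathbb A$-basis of the split Grothendieck group $K_0$. In particular, objects with the same class are isomorphic. The Euler form is
$$\langle[M],[M']\rangle=\dim_q\operatorname{HOM}(M,M')=\sum_dq^{-d}\dim\operatorname{Hom}(M,q^dM').$$
It is antilinear in the first variable. A graded vector space $S$ is *connected* if $S_{<0}=0$ and $S_0=\Bbbk$.

We use four inputs. Input (A) is the theorem on which Webster also builds, and it is the only place where geometry, characteristic zero and (1) enter. Inputs (B) and (C) identify the Grothendieck groups in the Theorem. They also hold for fields and parameters where the Theorem is false. Input (D) describes the bases in question.

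### (A) KLR algebras

The KLR algebra $R$ is generated by dots and crossings on strands labelled by $I$. Write $y_k$ for a dot on the $k$th strand. Distant generators commute, and the local relations are as follows.

- Strands with equal labels satisfy the nil-Hecke relations.
- For $i\neq j$, dots slide through an $i$–$j$ crossing, and a double crossing equals $Q_{ij}(y_1,y_2)$.
- The braid relation holds except on labels $(i,j,i)$ with $i\ne j$. There its two sides differ by $\big(Q_{ij}(y_3,y_2)-Q_{ij}(y_1,y_2)\big)/(y_3-y_1)$.

Let $\mathbf B$ be the canonical basis of Lusztig's algebra $\mathbf f$. By [VV, Theorem 4.5] or [R2], the indecomposable graded projective $R$-modules are the shifts of modules $P_b$, $b\in\mathbf B$, and
$$\dim_q\operatorname{HOM}(P_b,P_{b'})\in\delta_{bb'}+q^{-1}\mathbb N[[q^{-1}]]. \tag{2}$$

The references treat $Q_{ij}=\pm(u-v)^{m_{ij}}$. The field of characteristic zero is immaterial, since these modules are defined and absolutely indecomposable over $\mathbb Q$ [KL1]. To reduce (1) to this case, rescale $i$-dots by $c_i$, $i$–$i$ crossings by $c_i^{-1}$, and one of the two $i$–$j$ crossings by $\pm\kappa_{ij}^{-1}$.

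### (B) The 2-category

We compose 1-morphisms from right to left. We write $\dot{\mathcal U}1_\zeta$ for the graded category of 1-morphisms with source $\zeta$.

By definition [KL2, CL], downward strands satisfy the KLR relations, and $\mathcal E_i,\mathcal F_i$ are biadjoint up to shift. The cup $1_\lambda\to\mathcal E_i\mathcal F_i1_\lambda$ and the cap $\mathcal E_i\mathcal F_i1_\lambda\to1_\lambda$ have degree $1-\lambda^i$. Consequently the left and right adjoints of $\mathcal E_i^{(n)}1_\lambda$ are
$$q^{\pm n(\lambda^i+n)}\,1_\lambda\mathcal F_i^{(n)}. \tag{3}$$

The categorification theorem ([KL2], completed by [W3, Theorem A]) holds for every Cartan matrix and says the following.

- The bubbles generate a connected polynomial ring $\Pi$, with one family of generators for each vertex.
- For words $A,B$ in the $\mathcal E_i,\mathcal F_i$, the space $\operatorname{HOM}(A,B)$ is free over $\Pi$. A basis is obtained by choosing one minimal diagram for each matching of the endpoints that respects labels and orientations, and putting any number of dots on each strand.
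- $K_0(\dot{\mathcal U})=\dot U$, and $D$ induces the bar involution. The Euler form is $\langle x,y\rangle=\dim_q\Pi\cdot(\bar x,y)$, where $(\,,)$ is Lusztig's form.

Bubbles may be placed in either outer region, since a half-turn of the diagrams exchanges the two choices. We place them in the target region.

### (C) Tensor product algebras

The algebra $T^{\underline\lambda}$ of [W2, §4] has black KLR strands and $\ell$ red strands, labelled $\lambda_1,\dots,\lambda_\ell$ in order. Red strands carry no dots and do not cross each other. The additional relations are as follows.

- Dots slide through red–black crossings. A double crossing of $i$ with $\lambda_k$ equals $\lambda_k^i$ dots on the black strand.
- The braid relation with one red strand holds except on labels $(i,\lambda_k,i)$. There its two sides differ by $\sum_{a+b=\lambda_k^i-1}y_1^ay_3^b$.
- A diagram is zero if its leftmost strand is black at some height.

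We take $\mathcal X^{\underline\lambda}$ to be the category of finitely generated graded projective $T^{\underline\lambda}$-modules. The presentation in [W1] also allows upward strands, and the two are Morita equivalent by [W2, §4].

By [W2, Theorems B and 4.38], $\dot{\mathcal U}$ acts on $\mathcal X^{\underline\lambda}$ and $K_0(\mathcal X^{\underline\lambda})=V_{\underline\lambda}$. Adding a black strand on the right induces $F_i$. Adding a red strand induces the isometry $x\mapsto x\otimes v_\lambda$, where $v_\lambda$ is the highest weight vector.

Let $\Psi$ be Lusztig's bar involution on $V_{\underline\lambda}$, and let $(\,,)$ be the product of the contravariant forms on the factors. The vectors produced by the two operations above span $V_{\underline\lambda}$ over $\mathbb Q(q)$, and are fixed by $D$ and by $\Psi$. So $D$ induces $\Psi$. The Euler form is $(\Psi x,y)$, because both forms are determined by the isometry property and the adjointness of $E_i$ and $F_i$.

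### (D) Canonical bases

The modules $\dot U1_\zeta$ and $V_{\underline\lambda}$ have the respective bases
$$t_c=b_1^+b_2^-1_\zeta,\qquad t_c=b_1^-v_{\lambda_1}\otimes\dots\otimes b_\ell^-v_{\lambda_\ell},$$
indexed by the tuples $c=(b_k)$ in $\mathbf B$ with $t_c\neq0$. Let $|b|$ be the height of the weight of $b$. Call $c'$ *shallower* than $c$ if $\sum_{k\ge j}|b'_k|\le\sum_{k\ge j}|b_k|$ for all $j$, with strict inequality for some $j$.

The canonical basis element $\beta_c$ is fixed by the bar involution, and $\beta_c-t_c$ is a combination of shallower $t_{c'}$ ([L, §§25.2, 27.3], [BW, §2]). Moreover
$$\langle\beta_c,\beta_{c'}\rangle\in\delta_{cc'}+q^{-1}\mathbb Z[[q^{-1}]]. \tag{4}$$
For $\dot U$ this is [L, Theorem 26.3.1]. For $V_{\underline\lambda}$ it holds because the $t_c$ are almost orthonormal for $(\,,)$ [L, §19.3] and the coefficients of $\beta_c-t_c$ lie in $q^{-1}\mathbb Z[q^{-1}]$.

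Webster's definition uses string monomials. Fix a sequence $p_1,p_2,\dots$ that contains each vertex infinitely often. If $b\in\mathbf B$ has string parametrization $(a_1,a_2,\dots)$, put $\theta_b=\theta_{p_1}^{(a_1)}\theta_{p_2}^{(a_2)}\cdots$. Iterating [L, Theorem 14.3.2] gives the standard fact that $\theta_b-b$ is a combination of elements of $\mathbf B$ with lexicographically larger strings. Webster's standard vectors are
$$s_c=\theta_{b_2}^-\theta_{b_1}^+1_\zeta,\qquad s_c=\theta_{b_\ell}^-\big(\cdots\theta_{b_2}^-(\theta_{b_1}^-v_{\lambda_1}\otimes v_{\lambda_2})\cdots\otimes v_{\lambda_\ell}\big).$$
Each is the class of an object.

By the commutation relations, respectively the coproduct formula, $s_c$ agrees modulo shallower terms with the result of replacing each $b_k$ by $\theta_{b_k}$ in $t_c$. Hence
$$s_c\in\beta_c+\sum_{c'\succ c}\mathbb A\,\beta_{c'}. \tag{5}$$
Here $c'\succ c$ means that $c'$ is shallower, or has the same heights and lexicographically larger strings.

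Bar invariance, (4) and (5) are Webster's three axioms for a canonical basis. It therefore suffices to prove the Theorem for the basis $\{\beta_c\}$.

## 3. Reduction to a degree inequality

Let $\operatorname{ord}(M,M')$ be the lowest degree occurring in $\operatorname{HOM}(M,M')$, or $+\infty$ if this space is zero. Call a graded category **positive** if all indecomposables $P,P'$ satisfy
$$\operatorname{End}(P)=\Bbbk,\qquad \operatorname{ord}(P,P')+\operatorname{ord}(P',P)\ge0 .$$
These conditions are unchanged by shifting $P$ or $P'$, and they do not mention duality. We will therefore never need to check that a functor commutes with $D$. By (2), the category $R\text{-proj}$ is positive.

**Lemma 1.** *Let $\Phi:\mathcal A\to\mathcal B$ be a linear functor of graded categories that commutes with $q$. Suppose that $S$ is connected and that each $\operatorname{HOM}(\Phi M,\Phi M')$ is a graded quotient of $\operatorname{HOM}(M,M')\otimes S$. If $\mathcal A$ is positive, then so is the full subcategory of summands of objects $\Phi M$.*

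*Proof.* Let $P$ be indecomposable. Taking $P'=P$ shows that $\operatorname{END}(P)$ is connected, so $\dim\operatorname{End}(\Phi P)\le1$. Thus $\Phi P$ is zero, or is indecomposable with endomorphism ring $\Bbbk$. Every indecomposable of the subcategory arises in this way. Finally, $\operatorname{ord}(\Phi P,\Phi P')\ge\operatorname{ord}(P,P')$. ∎

**Lemma 2.** *If $\dot{\mathcal U}1_\zeta$ or $\mathcal X^{\underline\lambda}$ is positive, then the Theorem holds for it.*

*Proof.* Let $P$ be indecomposable. Shift it so that $[P]=\sum f_c\beta_c$ with all $f_c\in\mathbb Z[q]$ and some $f_c(0)\ne0$. Let $d\ge0$ be the largest degree of an $f_c$. The object $DP$ is indecomposable, of class $\sum\bar f_c\beta_c$. We have
$$\langle[DP],[P]\rangle=\sum f_cf_{c'}\langle\beta_c,\beta_{c'}\rangle,\qquad\langle[P],[DP]\rangle=\sum\bar f_c\bar f_{c'}\langle\beta_c,\beta_{c'}\rangle .$$
By (4), the highest powers of $q$ in these series are $q^{2d}$ and $q^0$, since their coefficients are nonzero sums of squares. So $\operatorname{ord}(DP,P)=-2d$ and $\operatorname{ord}(P,DP)=0$. Positivity forces $d=0$.

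The $f_c$ are therefore integers, so $DP\cong P$. Also $\sum f_c^2=\dim\operatorname{End}(P)=1$, so $[P]=\pm\beta_c$ for some $c$.

Since the indecomposables give a basis of $K_0$, the self-dual ones have classes $\epsilon_c\beta_c$, with one sign $\epsilon_c$ for each $c$. The coefficient of $\beta_c$ in the class of any object then lies in $\epsilon_c\,\mathbb N[q,q^{-1}]$. By (5), $\epsilon_c=1$. ∎

## 4. Proof of (b)

Add vertices $\infty_1,\dots,\infty_\ell$ to the graph. Join $\infty_k$ to $i\in I$ by $\lambda_k^i$ edges, and join any two new vertices by one edge. Put
$$Q_{i\infty_k}(u,v)=(u-c_i^{-1}v)^{\lambda_k^i},\qquad Q_{\infty_k\infty_l}(u,v)=u-v\quad(k<l).$$
These parameters have the form (1), with $c_{\infty_k}=1$. Let $R'$ be their KLR algebra, and draw a strand labelled $\infty_k$ as a red strand labelled $\lambda_k$.

We claim that $T^{\underline\lambda}$ is a graded quotient of $R'$. Send a generating diagram to zero if it has a red dot or a red–red crossing, or if its red strands are not exactly $\infty_1,\dots,\infty_\ell$ in this order. Send every other generator to the same diagram in $T^{\underline\lambda}$.

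To check a local relation, we may assume that the red strands at its bottom are the prescribed ones, since otherwise every term maps to zero. There are three cases.

- A relation among black strands is a relation of $T^{\underline\lambda}$.
- A relation involving one red strand becomes a relation listed in (C), or $0=0$, because $Q_{i\infty_k}(u,0)=u^{\lambda_k^i}$.
- In a relation involving two or more red strands, every term contains a red–red crossing or a red dot. For the double crossing, this is why we joined the new vertices. The braid relation has no correction term, because each red label occurs only once.

This proves the claim. The functor $T^{\underline\lambda}\otimes_{R'}-$ from $R'\text{-proj}$ to $\mathcal X^{\underline\lambda}$ is therefore full, and every object is a summand of an object in its image. By (A) and Lemma 1, $\mathcal X^{\underline\lambda}$ is positive. Lemma 2 gives (b). ∎

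## 5. Proof of (a)

Fix a weight $\zeta$. We must show that $\dot{\mathcal U}1_\zeta$ is positive. We will map it, losing nothing in low degrees, to a category in which the $\mathcal E$'s can be traded for $\mathcal F$'s. There (A) applies.

### 5.1. The construction

Take $N\ge0$ with $N+\zeta^i\ge0$ for all $i\in I$. Add one vertex $\infty$, joined to $i$ by $N+\zeta^i$ edges, and put $Q_{i\infty}(u,v)=(u-c_i^{-1}v)^{N+\zeta^i}$. Let $\tilde R$, $\tilde U$ and $\tilde{\mathcal U}$ be the KLR algebra, quantum group and idempotent-complete 2-category of this graph. Use a weight lattice that contains fundamental weights and in which the simple roots are linearly independent.

The relations of $\dot{\mathcal U}$ depend on a weight $\lambda$ only through the numbers $\lambda^i$. So if $(\chi-\alpha_\infty)^i=\lambda^i$ for all $i\in I$, there is a functor $M\mapsto M\mathcal F_\infty1_\chi$ from $\dot{\mathcal U}1_\lambda$ to $\tilde{\mathcal U}1_\chi$. It satisfies
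$$\operatorname{HOM}(M\mathcal F_\infty1_\chi,M'\mathcal F_\infty1_\chi)=\operatorname{HOM}(M,M')\otimes S, \tag{6}$$
where $S$ is the connected polynomial ring generated by the $\infty$-bubbles and the dot on the $\infty$-strand.

For words $M,M'$, this is the basis theorem in (B): the two endpoints labelled $\infty$ must be matched to each other, by a strand that crosses nothing. Elements of $S$ commute with the morphisms of $\dot{\mathcal U}$. So (6) respects composition and passes to summands.

Choose a weight $\xi$ with $\xi^i=-N$ for all $i\in I$. Then $(\xi-\alpha_\infty)^i=\zeta^i$. Define
$$\mathcal C=\tilde{\mathcal U}1_\xi\,/\,\mathcal J,$$
where $\mathcal J$ is spanned by the morphisms that factor through some $C\mathcal F_i1_\xi$, with $i\in I$ and $C$ arbitrary. A quotient of a local ring is local or zero, so $\mathcal C$ is a graded category. The 2-category $\tilde{\mathcal U}$ acts on it from the left. Let $L\in\mathcal C$ be the image of $1_\xi$, and put
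$$\Phi:\dot{\mathcal U}1_\zeta\to\mathcal C,\qquad\Phi M=M\mathcal F_\infty L .$$

### 5.2. Nothing is lost in low degrees

**Lemma 3.** *Fix $M\in\dot{\mathcal U}1_\zeta$ and $d\in\mathbb Z$. For large $N$, the algebra map $\operatorname{END}(M)\otimes S\to\operatorname{END}_{\mathcal C}(\Phi M)$ is bijective in degrees $\le d$.*

*Proof.* Put $A=M\mathcal F_\infty1_\xi$. By (6), the map is surjective. Its kernel is spanned by the composites $gf$ of homogeneous morphisms $f:A\to C\mathcal F_i$ and $g:C\mathcal F_i\to A$, with $i\in I$.

Let $f':A\mathcal E_i\to C$ and $g':C\to A\mathcal E_i$ correspond to $f$ and $g$ under adjunction. Then $gf$ is the composite
$$A\xrightarrow{\ \mathrm{cup}\ }A\mathcal E_i\mathcal F_i\xrightarrow{\ (g'f')\mathcal F_i\ }A\mathcal E_i\mathcal F_i\xrightarrow{\ \mathrm{cap}\ }A .$$
The cup and the cap each have degree $1-\xi^i=N+1$. Also $A\mathcal E_i\cong M\mathcal E_i\mathcal F_\infty1_{\xi-\alpha_i}$, since $i\ne\infty$. Applying (6) again, we find that a nonzero $gf$ has degree at least
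$$2N+2+\operatorname{ord}(M\mathcal E_i,M\mathcal E_i).$$
The last term is computed in $\dot{\mathcal U}$, so it does not depend on $N$. ∎

### 5.3. Changing the generating object

Call an object $Y\in\mathcal C$ of a single weight **full** if, for all 1-morphisms $A,B$ of $\tilde{\mathcal U}$, every morphism $AY\to BY$ is the value $h_Y$ of a 2-morphism $h:A\to B$. This property is invariant under isomorphism. The object $L$ is full by construction.

If $L=0$, then $\mathcal C=0$ and Lemmas 4 and 5 are trivial. In proving them we therefore assume $L\ne0$. Then $\operatorname{End}(L)=\Bbbk$, because the ring of bubbles is connected.

**Lemma 4.** *Let $\mathcal E,\mathcal F$ be 1-morphisms of $\tilde{\mathcal U}$ that are biadjoint without shift, and suppose $\mathcal F\mathcal EL\cong L$. Then $X=\mathcal EL$ is full.*

*Proof.* Let $\eta:1\to\mathcal E\mathcal F$ be the unit of one adjunction, and $\varepsilon:\mathcal E\mathcal F\to1$ the counit of the other. Since $\operatorname{End}(\mathcal FX)=\Bbbk$, adjunction gives
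$$\operatorname{Hom}(X,\mathcal E\mathcal FX)=\Bbbk\,\eta_X,\qquad\operatorname{Hom}(\mathcal E\mathcal FX,X)=\Bbbk\,\varepsilon_X .$$
But $\mathcal E\mathcal FX\cong\mathcal EL=X$. So $\eta_X$ is invertible, and after rescaling $\varepsilon$ its inverse is $\varepsilon_X$.

Given $f:AX\to BX$, consider
$$B\eta_X\circ f\circ A\varepsilon_X:\ A\mathcal E(\mathcal FX)\to B\mathcal E(\mathcal FX).$$
Since $\mathcal FX\cong L$ is full, this equals $h_{\mathcal FX}$ for some $h:A\mathcal E\to B\mathcal E$. Hence $f$ is the value at $X$ of the 2-morphism $B\varepsilon\circ h\mathcal F\circ A\eta$. ∎

### 5.4. Trading $\mathcal E$'s for $\mathcal F$'s

For $\mathfrak{sl}_2$, the next proof amounts to taking $X=\mathcal E^{(N)}L$ and observing that
$$\Phi(\mathcal F^{(a)}\mathcal E^{(b)}1_\zeta)\cong\mathcal F^{(a)}\mathcal F_\infty\mathcal F^{(N-b)}X\qquad(b\le N).$$
In general, an extremal vector replaces the highest weight vector.

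**Lemma 5.** *For every $N$ as in §5.1 and every $M\in\dot{\mathcal U}1_\zeta$, the indecomposable summands of $\Phi M$ all lie in one positive full subcategory of $\mathcal C$.*

*Proof.* The space $\mathbb Q(q)\otimes_{\mathbb A} K_0(\mathcal C)$ is a $\tilde U$-module. Let $U^+$ and $U^-$ be the subalgebras generated by the $E_i$ and by the $F_i$ with $i\in I$. Let $W$ be the Weyl group of $I$.

*Step 1: a lowest weight module.* The vector $z=[L]$ is killed by $F_i$ for $i\in I$. Since $\xi^i=-N$, it follows that
$$F_iE_i^{(N+2)}z+E_i^{(N+1)}z=0 .$$
Both terms are classes of objects, so both vanish. Thus $V=U^+z$ is an integrable lowest weight module for the original graph [L, §3.5].

The set of weights of $V$ is $W$-stable and lies in $\xi+\sum_{i\in I}\mathbb N\alpha_i$. For $w\in W$ and $i\in I$, one of the two elements $w\xi\pm\alpha_i=w(\xi\pm w^{-1}\alpha_i)$ is therefore not a weight. So a vector of weight $w\xi$ is killed by $E_i$ or by $F_i$.

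*Step 2: an extremal vector.* We have $[M]\in U^-U^+1_\zeta$, and $F_\infty$ commutes with $U^+$. So $[\Phi M]$ is a finite sum of terms
$$y\,F_\infty\,E_{j_s}\cdots E_{j_1}z,\qquad y\in U^- .$$
Choose a sequence $i_1,\dots,i_r$ in $I$ that contains each of these sequences $(j_1,\dots,j_s)$ as a subsequence. Define
$$x_0=z,\qquad x_k=E_{i_k}^{(n_k)}x_{k-1},\qquad n_k=\max\big(0,-\operatorname{wt}(x_{k-1})^{i_k}\big).$$
By induction, Step 1 and $\mathfrak{sl}_2$ theory give
$$\operatorname{wt}(x_k)\in W\xi,\qquad E_{i_k}x_k=0,\qquad F_{i_k}^{(n_k)}x_k=x_{k-1}.$$
So $U^-x_k$ contains $U^-x_{k-1}$ and is stable under $E_{i_k}$. Hence $U^-x_r$ contains each of the vectors $E_{j_s}\cdots E_{j_1}z$, and
$$[\Phi M]\in\tilde U^-x_r. \tag{7}$$

*Step 3: back to objects.* Put
$$\mathcal E=\mathcal E_{i_r}^{(n_r)}\cdots\mathcal E_{i_1}^{(n_1)}1_\xi,\qquad\mathcal F=1_\xi\mathcal F_{i_1}^{(n_1)}\cdots\mathcal F_{i_r}^{(n_r)},\qquad X=\mathcal EL .$$
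The choice of $n_k$ makes every shift in (3) zero, so $\mathcal E$ and $\mathcal F$ are biadjoint without shift. We have $[X]=x_r$ and $[\mathcal FX]=z$, so $\mathcal FX\cong L$. By Lemma 4, $X$ is full.

Consider the functor $\tilde R\text{-proj}\to\mathcal C$ that sends the projective attached to a word $\mathbf k$ in $I\sqcup\{\infty\}$ to $\mathcal F_{\mathbf k}X$. By (B), the 2-morphisms $\mathcal F_{\mathbf k}\to\mathcal F_{\mathbf k'}$ are spanned by KLR diagrams times bubbles. Since $X$ is full, the functor satisfies the hypothesis of Lemma 1, with the ring of bubbles as the connected space. By (A), the summands of sums of shifts of the $\mathcal F_{\mathbf k}X$ therefore form a positive category.

By (7), $[\Phi M]$ is a $\mathbb Q(q)$-combination of the classes $[\mathcal F_{\mathbf k}X]$. The indecomposables up to shift are linearly independent. So each indecomposable summand of $\Phi M$ occurs, up to shift, in some $\mathcal F_{\mathbf k}X$. ∎

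### 5.5. Conclusion

Let $P,P'$ be indecomposables of $\dot{\mathcal U}1_\zeta$. Choose $d\ge0$ that bounds from above those of $\operatorname{ord}(P,P')$ and $\operatorname{ord}(P',P)$ that are finite. Choose $N$ as in Lemma 3 for $M=P\oplus P'$. Then $\Phi$ preserves both of these orders, and
$$\operatorname{End}(\Phi P)=\operatorname{End}(P)\ \oplus\ \bigoplus_{k>0}\operatorname{END}(P)_{-k}\otimes S_k .$$
The second summand is a nilpotent ideal, because $\operatorname{END}(P)$ is bounded below. So this ring is local, and $\Phi P$ is indecomposable. The same holds for $\Phi P'$.

Lemma 5 now gives $\operatorname{End}(\Phi P)=\Bbbk$, and hence $\operatorname{End}(P)=\Bbbk$. It also gives
$$\operatorname{ord}(P,P')+\operatorname{ord}(P',P)=\operatorname{ord}(\Phi P,\Phi P')+\operatorname{ord}(\Phi P',\Phi P)\ge0 .$$
Thus $\dot{\mathcal U}1_\zeta$ is positive, and Lemma 2 proves (a). ∎

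## 6. Positivity of structure constants

**Corollary.** *In every symmetric type, the structure constants of multiplication in the canonical basis of $\dot U$ lie in $\mathbb N[q,q^{-1}]$. So do the matrix coefficients of its elements in the canonical basis of $V_{\underline\lambda}$.*

*Proof.* By the Theorem, these are graded multiplicities of indecomposable summands. ∎

In type ADE this is [W1, Corollary B]. In general the two statements are due to Fang and He, in [FH2] and [FH1] respectively. The first is the multiplication part of Lusztig's conjecture [L, 25.4.2], of which we thus obtain a second proof.
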